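\documentclass[10pt,a4paper,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\one}[1]{\mathbf{1}_{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}

\title[Cubic Dirac equation with potential]{Sharp angular regularity and global existence for the cubic Dirac equation with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
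\begin{abstract}
We find the exact angular regularity needed for small data global existence in $\dot H^1(\R^3)$ for the massless cubic Dirac equation with a potential. If regularity is measured by a weight $m$ of the angular frequency, the condition $\sum m(2^j)^{-2}<\infty$ gives global existence and scattering for every cubic nonlinearity. When it fails there is norm inflation, unless the nonlinearity is Lorentz covariant, in which case no angular regularity is needed. The potential belongs to a scaling critical class, need not be differentiable, and may be large if it satisfies a smoothing estimate.
\end{abstract}
\maketitle

\section{Introduction}

We study the Cauchy problem on $\R^{1+3}$
\begin{equation}\label{eq:main}
iu_t=\D u+V(x)u+P(u),\qquad u(0,x)=f(x).
\end{equation}
Here $u$ takes values in $\C^4$, the matrix $V(x)$ is hermitian, and $P$ is an arbitrary $\C^4$-valued homogeneous cubic polynomial in $(u,\overline u)$. In terms of the Pauli matrices $\sigma_j$, the Dirac operator is
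\[
\D=-i\alpha\cdot\nabla,\qquad \alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad \D^2=-\Delta=|D|^2 .
\]

The natural scaling $u\mapsto\lambda^{1/2}u(\lambda t,\lambda x)$ preserves the norm of $\dot H^1$. The subcritical theory goes back to \cite{EV,MNO}. At the critical level the obstacle is that the free flow does not map $\dot H^1$ to $L^2L^\infty=L^2_tL^\infty_x$, see \cite{KM}. Two ways around it are known.

The first uses angular regularity. Let $\Lambda_\omega=(1-\Delta_{\Sp})^{1/2}$ and $\|h\|_{L^\infty_rL^p_\omega}=\sup_r\|h(r\,\cdot)\|_{L^p(\Sp)}$. Machihara, Nakamura, Nakanishi and Ozawa \cite{MNNO} proved
\begin{equation}\label{eq:mnno}
\|e^{\pm it|D|}f\|_{L^2L^\infty_rL^p_\omega}\lesssim\sqrt p\,\|f\|_{\dot H^1},\qquad 2\le p<\infty,
\end{equation}
and deduced global existence for $V=0$ when $\Lambda^s_\omega f$ is small in $H^1$ for some $s>0$. Cacciafesta and D'Ancona \cite{CD} treated small potentials and every $P$, assuming $s>1$ angular derivatives of $f$, $V$ and $\nabla V$. They indicated that $s>0$ should be accessible. D'Ancona and Okamoto \cite{DO} admitted a large component $A_0(x)\beta$ in the potential, again with $s>1$.

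The second uses the structure of $P$. We call $P$ \emph{Lorentz covariant} if
\begin{equation}\label{eq:cov}
P(e^{\tau\alpha\cdot\omega}z)=e^{-\tau\alpha\cdot\omega}P(z)\qquad\text{for all }\tau\in\R,\ \omega\in\Sp,\ z\in\C^4 .
\end{equation}
The Soler and Thirring nonlinearities are examples. For these models, without potential, small critical data give global solutions, by Bejenaru and Herr \cite{BH}, Bournaveas and Candy \cite{BC}, and Candy and Herr \cite{CH}. See \cite{CHN} for large solutions.

Our aim is to find, for every $P$ and in the presence of a potential, exactly how much angular regularity is needed. Let $\Omega_j=\{2^{j-1}<|x|\le2^j\}$ and $\HH=\D+V$. We use the following assumptions.
\begin{itemize}
\item[(V1)] $V$ is hermitian and $\|V\|_*:=\sum_{j\in\mathbb Z}2^j\|V\|_{L^\infty(\Omega_j)}<\infty$.
\item[(V2)] For all test functions $F$, with $|V(x)|$ the matrix norm,
\[
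\Big\||V|^{1/2}\int_0^te^{-i(t-s)\HH}|V|^{1/2}F(s)\,ds\Big\|_{L^2L^2}\lesssim\|F\|_{L^2L^2}.
\]
\item[(V3)] For some $\gamma\in(0,1]$ and all rotations $R$, $\|V(R\,\cdot)-V\|_*\lesssim|R-I|^\gamma$.
\end{itemize}
By (V1), $V\in L^3$, so $\HH$ is selfadjoint on $H^1$. Assumption (V2) is automatic if $\|V\|_*$ is small (Lemma \ref{lem:pert}).

A \emph{weight} is a nondecreasing function $m$ on $[1,\infty)$ with $m(1)=1$ such that, for some $C_0$ and some $0<s_0<\gamma$,
\begin{equation}\label{eq:weight}
m(\ell')\le C_0(\ell'/\ell)^{s_0}m(\ell),\qquad \ell'\ge\ell\ge1 .
\end{equation}
We set
\[
\|f\|_{\dot H^1_m}=\|m(\Lambda_\omega)f\|_{\dot H^1},\qquad \kappa(m)=\sum_{j\ge0}m(2^j)^{-2}.
\]
For $m(\ell)=(1+\log\ell)^a$, the sum $\kappa(m)$ is finite exactly when $a>1/2$. Implicit constants depend on $m$ only through $C_0$ and $s_0$.

The linear result is the following.

\begin{theorem}\label{the:lin}
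Assume (V1) and (V2). Then
\[
\|e^{-it\HH}f\|_{L^2L^\infty_rL^p_\omega}\lesssim\sqrt p\,\|f\|_{\dot H^1},\qquad4\le p<\infty .
\]
If (V3) also holds, then for every weight $m$
\[
\|e^{-it\HH}f\|_{L^\infty\dot H^1_m}+\kappa(m)^{-1/2}\|e^{-it\HH}f\|_{L^2L^\infty}\lesssim\|f\|_{\dot H^1_m},
\]
where the second term is omitted if $\kappa(m)=\infty$.
\end{theorem}

The main result for \eqref{eq:main} is the next one. We say that $u$ \emph{scatters} in a space if $e^{it\D}u(t)$ converges in it as $t\to\pm\infty$.

\begin{theorem}\label{the:gwp}
Assume (V1)--(V3), and let $P$ be any homogeneous cubic polynomial. There is $\epsilon_0=\epsilon_0(V,P,C_0,s_0)>0$ such that, if $\kappa(m)<\infty$ and
\begin{equation}\label{eq:small}
\kappa(m)\,\|f\|^2_{\dot H^1_m}<\epsilon_0,
\end{equation}
then \eqref{eq:main} has a unique global solution $u\in C\dot H^1\cap L^2L^\infty$. It belongs to $C\dot H^1_m$, satisfies $\|u\|_{L^\infty\dot H^1_m}\lesssim\|f\|_{\dot H^1_m}$, and scatters in $\dot H^1_m$.
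\end{theorem}

The condition on $m$ cannot be weakened for any $P$ that is not covariant.

\begin{theorem}\label{the:ill}
Assume (V1) and (V3). Let $P$ fail to be Lorentz covariant, and let $\kappa(m)=\infty$. For every $\epsilon>0$ there are $f\in C^\infty_c$ and $t_*$ with
\[
\|m(\Lambda_\omega)f\|_{H^1}<\epsilon,\qquad0<|t_*|<\epsilon,
\]
such that any solution $u\in C\dot H^1\cap L^2L^\infty$ of \eqref{eq:main} on the interval between $0$ and $t_*$ satisfies $\|u(t_*)\|_{\dot H^1_m}>1/\epsilon$.
\end{theorem}

In the remaining case no regularity is required of $V$, and none in the angles is required of $f$.

\begin{theorem}\label{the:cov}
Assume (V1) and (V2), and let $P$ be Lorentz covariant. If $\|f\|_{\dot H^1}$ is small enough, then \eqref{eq:main} has a global solution $u\in C\dot H^1$ which scatters in $\dot H^1$. It is unique in a small ball of the space $X$ defined in \eqref{eq:X}. If (V3) also holds and $f\in\dot H^1_m$, then $\|u\|_{L^\infty\dot H^1_m}\lesssim\|f\|_{\dot H^1_m}$, and $u\in L^2L^\infty$ if $\kappa(m)<\infty$.
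\end{theorem}

Test functions belong to $\dot H^1_m$ for every weight, so the three theorems combine into a complete classification.

\begin{corollary}\label{cor:iff}
Assume (V1)--(V3). For a cubic $P$ and a weight $m$ the following are equivalent.
\begin{itemize}
\item[(i)] There are $\epsilon,C>0$ such that every $f\in C^\infty_c$ with $\|f\|_{\dot H^1_m}<\epsilon$ generates a global solution $u\in C\dot H^1\cap L^2L^\infty$ with $\|u\|_{L^\infty\dot H^1_m}\le C\|f\|_{\dot H^1_m}$.
\item[(ii)] $\kappa(m)<\infty$, or $P$ is Lorentz covariant.
\end{itemize}
\end{corollary}

\begin{remark}
The potentials in the global existence theorem of \cite{CD} have small norm $\|V\|_*$, and they satisfy (V3) by Sobolev embedding on $\Sp$. Thus Theorem \ref{the:gwp} replaces $\Lambda^s_\omega$, $s>1$, by $(1+\log\Lambda_\omega)^{a}$, $a>1/2$, and drops every assumption on $\nabla V$. Radial potentials satisfy (V3) trivially. For large $V$, (V2) amounts by Kato's theory to a uniform bound for $|V|^{1/2}(\HH-z)^{-1}|V|^{1/2}$, $z\notin\R$. Bounds of this kind are proved, when $0$ is a regular point, in \cite[Theorem 2.1]{DO} and, for continuous potentials decaying like $\bra x^{-1-}$, in \cite[Theorem 1.2]{EGG}. We do not add to that spectral theory, and we do not treat the massive equation.
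\end{remark}

\begin{remark}\label{rem:log}
Let $0<s<\gamma$. Take $m(\ell)=\max(1,\ell/\ell_0)^s$ with $\ell_0^s=\|\Lambda^s_\omega f\|_{\dot H^1}/\|f\|_{\dot H^1}$. Then $\kappa(m)\lesssim_s1+\log\ell_0$, so Theorem \ref{the:gwp} gives a global solution as soon as
\begin{equation}\label{eq:log}
\|f\|^2_{\dot H^1}\Big(1+\log\frac{\|\Lambda^s_\omega f\|_{\dot H^1}}{\|f\|_{\dot H^1}}\Big)\quad\text{is small.}
\end{equation}
The angular norm, which must be small in \cite{MNNO,CD,DO}, may therefore be exponentially large. This is sharp, see Remark \ref{rem:blow}.
\end{remark}

\begin{remark}
Several ideas come from earlier work. Combining an endpoint estimate with a smoothing estimate is the strategy of \cite{CD}. Slicing a source in time and using Huygens' principle follows Smith and Sogge \cite{SS}. For two free waves, Proposition \ref{pro:bil} is an estimate of Klainerman and Machedon \cite{KM}, which we prove by plane waves as in \cite{Ta,BC}. Related bounds in atomic spaces are in \cite{Ca,CH}. Lemma \ref{lem:tri} uses a normal form in the sense of Shatah \cite{Sh}. The data in Section \ref{sec:sharp} are modelled on the counterexamples of Lindblad \cite{Li}.
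\end{remark}

\section{Endpoint estimates for the free flow}

We write $L=i\partial_t-\D$ and $\Gamma F=-i\int_0^te^{-i(t-s)\D}F(s)\,ds$, so that $L\Gamma F=F$. For $\omega\in\Sp$ let $\Pi_\omega=\frac12(I+\alpha\cdot\omega)$, with range $E_\omega$. Local energy is measured by
\[
\|u\|_Y=\sup_{R>0}R^{-1/2}\|u\|_{L^2(\R\times\{|x|\le R\})},\qquad
\|F\|_{Y'}=\sum_j2^{j/2}\|F\|_{L^2(\R\times\Omega_j)} .
\]
H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|Vu\|_{Y'}\le\|V\|_*\|u\|_Y,\qquad\|u\|_Y\lesssim\|u\|_{L^2L^3}.
\end{equation}
Since $e^{-it\D}=\cos(t|D|)-\alpha\cdot\nabla\int_0^t\cos(s|D|)\,ds$ and $\cos(t|D|)|x|^{-1}=|x|^{-1}\one{|x|>|t|}$, the convolution kernel of $\D^{-2}e^{-it\D}$ is
\begin{equation}\label{eq:kernel}
\frac1{4\pi|x|}\Big(I+t\,\frac{\alpha\cdot x}{|x|^2}\Big)\one{|x|>|t|}=O(|t|^{-1}).
\end{equation}
Applying $\D$, we see that the kernel of $\D^{-1}e^{-it\D}$ vanishes for $|x|<|t|$. For $|x|>|t|$ it equals the kernel $i\alpha\cdot x/(4\pi|x|^3)$ of $\D^{-1}$.

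Let $\VV^p$ be the space of $v\in C(\R;L^2)$ such that $e^{it\D}v(t)$ has finite $p$-variation, normed by that variation plus $\|v\|_{L^\infty L^2}$. A \emph{$q$-atom} is a finite sum $\sum\one{I_k}(t)e^{-it\D}h_k$ with disjoint intervals $I_k$ and $\sum\|h_k\|_{L^2}^q\le1$. We use the embedding theorem of \cite{KT,HHK}: if $1\le p<q<\infty$, every $v\in\VV^p$ is a series $\sum c_n\psi_n$ of $q$-atoms with $\sum|c_n|\lesssim\|v\|_{\VV^p}$. Hence estimates of type $L^q_t$ for free waves extend to $\VV^p$. For instance, the Strichartz estimate
\begin{equation}\label{eq:L4}
\||D|^{-1/2}\psi\|_{L^4L^4}\lesssim1
\end{equation}
holds for $3$-atoms and for the unit ball of $\VV^2$.

A \emph{null map} is a real linear map $J$ of $\C^4$ that anticommutes with each $\alpha_j$. We put $B_J(z,z')=\re\bra{Jz,z'}$. The transpose $J^T$ is also a null map. Since $JE_\omega\subset E_{-\omega}$,
\begin{equation}\label{eq:null}
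|B_J(z,z')|\le|J|\,|z|\,|\Pi_{-\omega}z'|\qquad\text{for }z\in E_\omega .
\end{equation}

\begin{proposition}\label{pro:bil}
If $J$ is a null map with $|J|\le1$ and $\psi$ is a $3$-atom, then $\|B_J(e^{-it\D}f,\psi)\|_{L^2L^2}\lesssim\|f\|_{\dot H^1}$.
\end{proposition}

\begin{proof}
First let $\psi$ be a free wave of unit $L^2$ norm. In polar coordinates,
\[
e^{-it\D}f=\int_{\Sp}\phi_\omega(x\cdot\omega-t)\,d\omega,\qquad
\phi_\omega(s)=(2\pi)^{-3}\int_\R e^{i\rho s}\,\Pi_\omega\widehat f(\rho\omega)\rho^2\,d\rho,
\]
and $\int\|\phi_\omega\|_{L^2(\R)}\,d\omega\lesssim\|f\|_{\dot H^1}$ by Plancherel's theorem. Integrating $\partial_t|\psi|^2+\operatorname{div}\bra{\alpha\psi,\psi}=0$ over a null half space gives
\[
2\int_\R\int_{x\cdot\omega=t+s}|\Pi_{-\omega}\psi|^2\,dS\,dt\le1\qquad\text{for all }s,\omega .
\]
By \eqref{eq:null}, $\|B_J(\phi_\omega(x\cdot\omega-t),\psi)\|_{L^2L^2}\le\|\phi_\omega\|_{L^2}$. We integrate in $\omega$ to conclude this case.

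Now let $I_1,\dots,I_n$ be disjoint intervals, which we may assume bounded, and let $\psi_k$ be free waves of unit norm. The real linear operators
\[
S_kh=\one{I_k}B_J(\D^{-1}e^{-it\D}h,\psi_k)
\]
are uniformly bounded from $L^2$ to $L^2L^2$. Moreover
\[
S_kS_l^*G(t)=\one{I_k}(t)\,B_J\Big(\int_{I_l}\D^{-2}e^{-i(t-s)\D}(G\,J^T\psi_l)(s)\,ds,\ \psi_k(t)\Big).
\]
By \eqref{eq:kernel}, its $L^2_x$ norm is at most $C\int_{I_l}|t-s|^{-1}\|G(s)\|_{L^2}\,ds$. Thus
\[
\|S_kS_l^*\|^2\lesssim\min\Big(1,\ \iint_{I_k\times I_l}\frac{dt\,ds}{|t-s|^2}\Big).
\]
Fix $k$ and consider the $l$ with $|I_l|\ge|I_k|$. At most three of these intervals lie at distance less than $|I_k|$ from $I_k$. For the others the double integrals add up to at most $2$. By symmetry $\sum_{k,l}\|S_kS_l^*\|^2\lesssim n$, and therefore
\[
\sum_{k=1}^n\|S_kh\|^2\le\Big(\sum_{k,l}\|S_kS_l^*\|^2\Big)^{1/2}\|h\|^2_{L^2}\lesssim n^{1/2}\|h\|^2_{L^2}.
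\]
This applies to every subfamily, so the $j$-th largest of the numbers $\|S_kh\|$ is $O(j^{-1/4}\|h\|_{L^2})$. Hence $\sum\|S_kh\|^6\lesssim\|h\|_{L^2}^6$. For $\psi=\sum c_k\one{I_k}\psi_k$ with $c_k\ge0$, $\sum c_k^3\le1$, and for $h=\D f$, H\"older's inequality gives
\[
\|B_J(e^{-it\D}f,\psi)\|^2_{L^2L^2}=\sum c_k^2\|S_kh\|^2\lesssim\|f\|^2_{\dot H^1}.\qedhere
\]
\end{proof}

We collect the two substitutes for $L^2L^\infty$ in one norm:
\[
\|u\|_Z=\sup_{4\le p<\infty}p^{-1/2}\|u\|_{L^2L^\infty_rL^p_\omega}+\sup_{J,\psi}\|B_J(u,\psi)\|_{L^2L^2}.
\]
The last supremum is over null maps with $|J|\le1$ and $3$-atoms $\psi$. Note that $\|u\|_Z\lesssim\|u\|_{L^2L^\infty}$.

\begin{proposition}\label{pro:mixed}
If $v=v_0+\Gamma F$, then
\begin{equation}\label{eq:mixed}
\|v\|_{\VV^2}+\|v\|_Y+\|\D^{-1}v\|_Z\lesssim\|v_0\|_{\VV^{3/2}}+\|F\|_{Y'}.
\end{equation}
\end{proposition}

\begin{proof}
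By Huygens' principle, $\|e^{-it\D}h\|_{L^2(|x|\le R)}\le\|h\|_{L^2(||x|-|t||\le R)}$. Hence $\|e^{-it\D}h\|_Y\lesssim\|h\|_{L^2}$. By \eqref{eq:mnno} and Proposition \ref{pro:bil}, also $\|\D^{-1}e^{-it\D}h\|_Z\lesssim\|h\|_{L^2}$. Both bounds extend to $2$-atoms, and this takes care of $v_0$.

By duality, $\|\int_Ie^{is\D}F\,ds\|_{L^2}\lesssim\|\one IF\|_{Y'}$. For disjoint intervals, Minkowski's inequality gives $\sum_I\|\one IF\|^2_{Y'}\le\|F\|^2_{Y'}$. This is the $\VV^2$ bound.

For the other two bounds we may assume that $F$ is supported in $t\ge0$, $|x|\le R$. Put $F_n=\one{[nR,(n+1)R)}(t)F$ and $a_n=\|F_n\|_{L^1L^2}$, so that $\sum a_n^2\le R\|F\|^2_{L^2L^2}$. Let $\mathfrak n_t(h)$ denote either $p^{-1/2}\|h\|_{L^\infty_rL^p_\omega}$ or $\|B_J(h,\psi(t))\|_{L^2}$. In both cases $\mathfrak n_t(h)\lesssim\|h\|_{L^\infty}$, and
\begin{equation}\label{eq:disj}
\mathfrak n_t\Big(\sum\one{\mathcal A_n}h_n\Big)^2\le\sum\mathfrak n_t(h_n)^2\qquad\text{for disjoint radial sets }\mathcal A_n .
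\end{equation}
Let $h_n=\D^{-1}\Gamma F_n$, which vanishes for $t<nR$. The homogeneous estimate and Minkowski's inequality give $\|\mathfrak n_t(h_n(t))\|_{L^2_t}\lesssim a_n$. Consider the shells
\[
\mathcal A_n(t)=\{x:\ \big||x|-(t-nR)\big|\le3R\}.
\]
They are disjoint when $n$ stays in one class modulo $7$. By \eqref{eq:disj}, the sum $\sum\one{\mathcal A_n(t)}h_n$ contributes $O(\|a\|_{\ell^2})$. Outside $\mathcal A_n(t)$, the description of the kernel of $\D^{-1}e^{-it\D}$ gives
\[
|h_n(t,x)|\lesssim\one{t\ge nR}\,(t-nR+R)^{-2}R^{3/2}a_n .
\]
By Young's inequality, the sum of these tails has $L^2L^\infty$ norm $O(\|a\|_{\ell^2})$. This proves the $Z$ bound. For the $Y$ bound we argue in the same way with $\mathfrak n_t(h)=\rho^{-1/2}\|h\|_{L^2(|x|\le\rho)}$ and $h_n=\Gamma F_n$. There are no tails in that case, by Huygens' principle.
\end{proof}

\section{The Dirac equation with potential}

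Throughout this section we assume (V1) and (V2). The constants do not change when $V$ is rotated, and they are uniform when $\|V\|_*$ is small.

\begin{lemma}\label{lem:pert}
For $v_0\in\VV^{3/2}$ and $F\in Y'$, the equation $v=v_0+\Gamma(Vv+F)$ has a unique solution in $Y$, and it satisfies \eqref{eq:mixed}. If $\|V\|_*$ is small, (V2) follows from (V1).
\end{lemma}

\begin{proof}
Multiplication by $|V|^{1/2}$ maps $Y$ to $L^2L^2$, and $L^2L^2$ to $Y'$. For a test function $G$, the function $v_2=-i\int_0^te^{-i(t-s)\HH}|V|^{1/2}G\,ds$ solves
\begin{equation}\label{eq:v2}
v_2=\Gamma(Vv_2+|V|^{1/2}G).
\end{equation}
By (V2), $\|Vv_2\|_{Y'}\lesssim\|G\|_{L^2L^2}$. By Proposition \ref{pro:mixed} and density, \eqref{eq:v2} is solvable in $Y$ for all $G\in L^2L^2$. Now let $v_1=v_0+\Gamma F$, write $Vv_1=|V|^{1/2}G$ with $|G|\le|V|^{1/2}|v_1|$, and take $v=v_1+v_2$. Then \eqref{eq:mixed} follows from Proposition \ref{pro:mixed} and \eqref{eq:holder}. The difference of two solutions is in $CL^2$ and solves $iv_t=\HH v$ with zero data, so it vanishes. Finally, for small $\|V\|_*$, equation \eqref{eq:v2} can be solved in $Y$ by a Neumann series, and this gives (V2).
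\end{proof}

We shall differentiate the equation with $\HH$ rather than with $\nabla$, so that no derivative falls on $V$. To recover $u$ from $\HH u$ we write $\HH=\D(I+K)$, with $K=\D^{-1}V$.

\begin{lemma}\label{lem:K}
We have
\begin{equation}\label{eq:K}
\|Kh\|_{L^\infty}+\|Vh\|_{L^3}\lesssim\|V\|_*\|h\|_{L^\infty_rL^4_\omega}.
\end{equation}
Moreover, $I+K$ is injective on $L^6+L^\infty$, and invertible on $\dot H^1$, $L^6$ and $L^\infty$.
\end{lemma}

\begin{proof}
On $\Omega_j$, the function $|x-\cdot|^{-2}$ has $L^{4/3}$ norm $O(2^{j/4})$, uniformly in $x$. Also $\|h\|_{L^4(\Omega_j)}\lesssim2^{3j/4}\|h\|_{L^\infty_rL^4_\omega}$. H\"older's inequality gives \eqref{eq:K}.

Since $\|V\|_{L^3}\lesssim\|V\|_*$, the norm of $K$ on $\dot H^1$, $L^6$ and $L^\infty$ is $O(\|V\|_*)$. The same holds on $\bra x^{-2}L^\infty$. To see this, split the convolution at $|y|=|x|/2$ and use $\int|V||y|^{-2}dy\lesssim\|V\|_*$.

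Write $V=V_0+V_1$, where $\|V_0\|_*$ is small and $V_1$ is bounded with compact support, and accordingly $K=K_0+K_1$. Then $I+K_0$ is inverted on all four spaces by a Neumann series. The operator $K_1$ is compact on the first three, by the theorems of Rellich and Ascoli. It remains to prove injectivity. If $\phi\in L^6+L^\infty$ and $(I+K)\phi=0$, then $\phi=-(I+K_0)^{-1}K_1\phi\in\bra x^{-2}L^\infty$. Thus $\phi\in H^1$ and $\HH\phi=0$. Lemma \ref{lem:pert}, with $v_0=e^{-it\D}\phi$, shows that this stationary solution belongs to $Y$. Hence $\phi=0$.
\end{proof}

We define spaces $\EE\subset CL^2$, $X\subset C\dot H^1$ and $N$ by the norms
\begin{align}
\|e\|_\EE&=\|e\|_{L^\infty L^2}+\|e\|_{L^2L^3}+\|\D^{-1}e\|_{L^2L^\infty},\notag\\
\|u\|_X&=\|u\|_Z+\|\D u\|_{\VV^2+\EE}+\|Lu\|_{L^2L^3},\label{eq:X}\\
\|F\|_N&=\|F\|_{L^\infty L^2}+\|F\|_{L^2L^3}+\inf\{\|w\|_{\VV^{3/2}}+\|e\|_\EE:\ \D F=L(w+e)\}.\notag
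\end{align}
The norm of $X$ controls $L^\infty\dot H^1$. The space $N^0=L^\infty L^2\cap L^1\dot H^1$ embeds in $N$: take $w=\Gamma\D F$ and $e=0$, and use interpolation for the $L^2L^3$ norm. By \eqref{eq:K},
\begin{equation}\label{eq:VE}
\|Vu\|_\EE\lesssim\|V\|_*\big(\|u\|_{L^\infty\dot H^1}+\|u\|_Z\big).
\end{equation}

\begin{proposition}\label{pro:lin}
For $f\in\dot H^1$ and $F\in N$, the problem $iu_t=\HH u+F$, $u(0)=f$, has a unique solution $u=S_V(f,F)\in C\dot H^1$. The operator $S_V:\dot H^1\times N\to X$ is bounded. If $V'$ also satisfies (V1) and (V2), then
\begin{equation}\label{eq:lip}
\|S_V-S_{V'}\|\lesssim\|V-V'\|_* .
\end{equation}
\end{proposition}

\begin{proof}
Let $\D F=L(w+e)$. By \eqref{eq:holder} we have $V(e+F)\in Y'$. Lemma \ref{lem:pert} gives a solution of
\[
v=w+e^{-it\D}\big(\HH f-w(0)-e(0)\big)+\Gamma V(v+e+F).
\]
The function $v+e\in CL^2$ has initial value $\HH f$, and $i\partial_t(v+e)=\HH(v+e+F)$. Set $u=f-i\int_0^t(v+e+F)\,ds$. Then
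\begin{equation}\label{eq:Hu}
\HH u=v+e .
\end{equation}
Since $u-f$ and $\HH(u-f)$ are in $CL^2$, we have $u-f\in CH^1$. Thus $u$ is a solution. The difference of two solutions lies in $CH^1\cap C^1L^2$ and has constant $L^2$ norm, which gives uniqueness.

Put $g=\D^{-1}(v+e)$, which is bounded in $L^\infty\dot H^1\cap Z$. Then
\[
u=(I+K)^{-1}g=g-(I+K)^{-1}Kg,
\]
and the last term is in $L^2L^\infty$ by Lemma \ref{lem:K}. So $u\in L^\infty\dot H^1\cap Z$. Using \eqref{eq:VE} in $\D u=v+e-Vu$ and in $Lu=Vu+F$, we obtain the bound in $X$.

Let $u',v'$ correspond to $V'$, with the same $w$ and $e$. Then
\begin{gather*}
v-v'=e^{-it\D}(V-V')f+\Gamma\big[V(v-v')+(V-V')(v'+e+F)\big],\\
\HH(u-u')=(v-v')-(V-V')u',\qquad L(u-u')=V(u-u')+(V-V')u'.
\end{gather*}
Repeating the argument, with $-(V-V')u'$ in the role of $e$, we get \eqref{eq:lip}.
\end{proof}

We now bring in angular regularity. For $\theta\in\R^3$ let $R_\theta$ be the rotation of angle $|\theta|$ about $\theta$, and set
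\[
T_\theta h(x)=\Sigma_\theta h(R_\theta^{-1}x),\qquad
\Sigma_\theta=\exp\big(-\tfrac12(\theta_1\alpha_2\alpha_3+\theta_2\alpha_3\alpha_1+\theta_3\alpha_1\alpha_2)\big).
\]
The operators $T_\theta$ commute with $\D$ and satisfy $T_\phi T_\theta T_\phi^{-1}=T_{R_\phi\theta}$. The unitary matrices $\Sigma_\theta$ commute with null maps. Hence $T_\theta$ is an isometry of each space introduced so far. For any such space $\mathcal B$ we define
\[
d_j(h;\mathcal B)=\sup_{|\theta|\le2^{-j}}\|T_\theta h-h\|_{\mathcal B},\qquad
\|h\|^2_{\mathcal B_m}=\|h\|^2_{\mathcal B}+\sum_{j\ge1}b_j\,d_j(h;\mathcal B)^2,
\]
where $b_j=m(2^j)^2-m(2^{j-1})^2$. Then $T_\theta$ is an isometry of $\mathcal B_m$ as well. By \eqref{eq:weight},
\begin{equation}\label{eq:bj}
\sum_{j\ge1}b_j4^{-\gamma j}\lesssim1,\qquad1+\sum_{j\ge1}b_j\min(1,2^{-j}\ell)^2\simeq m(\ell)^2\quad(\ell\ge1).
\end{equation}

For $\mathcal B=L^2$ or $\dot H^1$ this norm is equivalent to $\|m(\Lambda_\omega)h\|_{\mathcal B}$, so the notation $\dot H^1_m$ is consistent. Since $|D|$ commutes with rotations, it suffices to check this for $L^2$. By \eqref{eq:bj}, the factor $\Sigma_\theta=I+O(|\theta|)$ may be ignored. If $h_\ell$ is the component of $h$ along the spherical harmonics of degree $\ell$, then
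\[
\sup_{|\theta|\le2^{-j}}\|h\circ R_\theta-h\|^2_{L^2}\simeq\sum_\ell\min(1,2^{-j}\ell)^2\|h_\ell\|^2_{L^2}.
\]
The upper bound holds because, in degree $\ell$, the generators of rotations have eigenvalues $|\mu|\le\ell$. For the lower bound, average over the angles in $[0,2^{-j}]$ about the three axes. The mean of $|e^{i\tau\mu}-1|^2$ is at least $c(\mu/\ell)^2\min(1,2^{-j}\ell)^2$, and the squares of the three generators add up to $\ell(\ell+1)$. The equivalence now follows from \eqref{eq:bj}.

\begin{corollary}\label{cor:ang}
If (V3) holds, then $S_V:\dot H^1_m\times N_m\to X_m$ is bounded. If the potentials $V_k$ satisfy (V1) and, uniformly, (V3), and if $\|V_k\|_*\to0$, then $S_{V_k}\to S_0$ in the corresponding operator norm.
\end{corollary}

\begin{proof}
Let $V_\theta=T_\theta VT_\theta^{-1}$. Then $\|V_\theta-V\|_*\lesssim\min(|\theta|^\gamma,\|V\|_*)$ and
\begin{equation}\label{eq:comm}
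(T_\theta-I)S_V=(S_{V_\theta}-S_V)T_\theta+S_V(T_\theta-I).
\end{equation}
The first claim follows from \eqref{eq:lip} and \eqref{eq:bj}. For the second, subtract the identity \eqref{eq:comm} for $V=0$ and use dominated convergence in $j$.
\end{proof}

The sum $\kappa(m)$ enters only through the next lemma.

\begin{lemma}\label{lem:dini}
If $\kappa=\kappa(m)<\infty$, then
\[
\|u\|_{L^2L^\infty}\lesssim\kappa^{1/2}\|u\|_{X_m},\qquad
\big\||u'|\,|\nabla u|\big\|_{L^2L^2}\lesssim\kappa^{1/2}\|u'\|_X\|u\|_{X_m}.
\]
\end{lemma}

\begin{proof}
We decompose the angular frequencies in doubly exponential blocks. For $k\ge0$, let $A_k$ be the mean of $T_\theta$ over the ball $|\theta|\le2^{-2^k}$. These operators commute with each other. Let $\bar A_k$ be the corresponding mean of scalar rotations, so that $|A_kh|\le\bar A_k|h|$ and $|\nabla A_kh|\le\bar A_k|\nabla h|$. The averaging measure has density $O(8^{2^k})$ with respect to Haar measure. By interpolation,
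\[
\|\bar A_k\|_{L^a(\Sp)\to L^b(\Sp)}\lesssim8^{2^k(1/a-1/b)},\qquad1\le a\le b\le\infty .
\]
Let $p_k=2^{k+2}$ and $1/q_k=1/2-1/p_k$. Then $\bar A_k$ and $\bar A_{k+1}$ are bounded from $L^{p_k}$ to $L^\infty$ and from $L^2$ to $L^{q_k}$, uniformly in $k$. Write
\[
u=A_0u+\sum_{k\ge0}u_k,\qquad u_k=(A_{k+1}-A_k)u=A_{k+1}(I-A_k)u-A_k(I-A_{k+1})u,
\]
and put $\delta_k=d_{2^k}(u;X)$. By the definition of $Z$,
\[
\|u_k\|_{L^2L^\infty}\lesssim2^{k/2}\delta_k,
\]
and, with the measure $r^2dr$ in $L^2_r$,
\[
\big\||u'||\nabla u_k|\big\|_{L^2L^2}\le\|u'\|_{L^2L^\infty_rL^{p_k}_\omega}\|\nabla u_k\|_{L^\infty L^2_rL^{q_k}_\omega}\lesssim2^{k/2}\delta_k\|u'\|_X .
\]
The same bounds hold for $A_0u$, with $\|u\|_X$ in place of $2^{k/2}\delta_k$.

The sequence $\delta_k$ decreases to $0$, because $m$ is unbounded. Write $\delta_k^2=\sum_{l\ge k}\eta_l^2$ with $\eta_l\ge0$. Since $d_j(u;X)\ge\delta_k$ for $j\le2^k$, summation by parts gives $\sum_l\eta_l^2\,m(2^{2^l})^2\lesssim\|u\|^2_{X_m}$. Therefore
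\[
\sum_k2^{k/2}\delta_k\lesssim\sum_l2^{l/2}\eta_l\lesssim\Big(\sum_l\frac{2^l}{m(2^{2^l})^2}\Big)^{1/2}\|u\|_{X_m}\lesssim\kappa^{1/2}\|u\|_{X_m}.
\]
The last step is Cauchy's condensation inequality.
\end{proof}

Theorem \ref{the:lin} follows from Proposition \ref{pro:lin}, Corollary \ref{cor:ang} and Lemma \ref{lem:dini}, with $F=0$.

\section{The nonlinear Dirac equation}\label{sec:nl}

We first record finite speed of propagation. Let $u,u'\in C\dot H^1\cap L^2L^\infty$ solve \eqref{eq:main} in a cone $|x|\le R-t$, $t\ge0$. Since $V$ is hermitian, $d=u-u'$ satisfies
\[
\partial_t|d|^2+\operatorname{div}\bra{\alpha d,d}\le C(|u|^2+|u'|^2)|d|^2 .
\]
By Gronwall's lemma, $u=u'$ in the cone if this holds on its base. In particular, solutions in this class are unique.

\begin{proof}[Proof of Theorem \ref{the:gwp}]
Write $P(z)=Q(z,z,z)$ with $Q$ symmetric and real trilinear. We claim that
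\begin{equation}\label{eq:tame}
\|Q(u_1,u_2,u_3)\|_{N^0}\lesssim\kappa\,\|u_1\|_X\|u_2\|_{X_m}\|u_3\|_{X_m}.
\end{equation}
The $L^\infty L^2$ bound follows from $\dot H^1\subset L^6$. If the gradient falls on $u_1$, we place $u_2$ and $u_3$ in $L^2L^\infty$ by Lemma \ref{lem:dini}. If it falls on $u_2$, we place $|u_1||\nabla u_2|$ in $L^2L^2$ and $u_3$ in $L^2L^\infty$, by the same lemma. The case of $u_3$ is symmetric.

Next, $T_\theta Q(u_1,u_2,u_3)=Q_\theta(T_\theta u_1,T_\theta u_2,T_\theta u_3)$, where $Q_\theta$ is trilinear and $Q_\theta-Q=O(|\theta|)$. We expand $(T_\theta-I)Q(u_1,u_2,u_3)$ telescopically and apply \eqref{eq:tame}, always with the difference $T_\theta u_i-u_i$ in the first place. With \eqref{eq:bj} this gives
\begin{equation}\label{eq:trim}
\|Q(u_1,u_2,u_3)\|_{N^0_m}\lesssim\kappa\prod_{i=1}^3\|u_i\|_{X_m}.
\end{equation}
By Corollary \ref{cor:ang} and \eqref{eq:small}, the map $u\mapsto S_V(f,P(u))$ is a contraction on the ball of $X_m$ of radius $C\|f\|_{\dot H^1_m}$. Its fixed point is in $L^2L^\infty$ by Lemma \ref{lem:dini}.

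To prove scattering, use \eqref{eq:Hu} with $e=0$. Since $v\in\VV^2$, the function $e^{it\D}v(t)$ has limits in $L^2$ as $t\to\pm\infty$. Free waves with data in $\dot H^1$ tend to $0$ in $L^6$. Hence $u=(I+K)^{-1}\D^{-1}v\to0$ in $L^6$, and $\D u-v=-Vu\to0$ in $L^2$. Thus $u$ scatters in $\dot H^1$. Finally, $d_j(e^{it\D}u(t);\dot H^1)=d_j(u(t);\dot H^1)\lesssim d_j(u;X)$. Dominated convergence in $j$ then gives continuity and scattering in $\dot H^1_m$.
\end{proof}

We turn to covariant nonlinearities.

\begin{lemma}\label{lem:struct}
A Lorentz covariant $P$ is a finite sum of terms $B_J(z,z)J'z$, where $J$ and $J'$ are null maps.
\end{lemma}

\begin{proof}
For $z=(z^{(1)},z^{(2)})\in\C^2\times\C^2$ use the real linear coordinates $\xi=z^{(1)}+z^{(2)}$ and $\eta=\sigma_2\overline{(z^{(1)}-z^{(2)})}$. The matrix $e^{\tau\alpha\cdot\omega}$ acts on both $\xi$ and $\eta$ as $e^{\tau\sigma\cdot\omega}$, and these matrices generate $SL_2(\C)$. By \eqref{eq:cov}, $\re\bra{P(z),z'}$ is an invariant polynomial in $\xi,\eta,\xi',\eta'$ and their conjugates. The complexified group is $SL_2(\C)\times SL_2(\C)$. By the first fundamental theorem of invariant theory \cite{We}, such a polynomial is a polynomial in the determinants of pairs of these four vectors, and in their conjugates. Counting degrees and taking real parts, we get a sum of products $B(z,z)B'(z,z')$ of invariant real bilinear forms. Invariance means $B(\alpha_jz,z')+B(z,\alpha_jz')=0$, that is, $B=B_J$ for a null map $J$.
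\end{proof}

\begin{lemma}\label{lem:tri}
If $J,J'$ are null maps, then $\|B_J(u_1,u_2)J'u_3\|_N\lesssim\prod\|u_i\|_X$. In the decomposition $L(w+e)$ one can take $\|e(t)\|_{L^2}\lesssim\prod\|u_i(t)\|_{L^6}$.
\end{lemma}

\begin{proof}
Let $\|u_i\|_X\le1$, and put $a=B_J(u_1,u_2)$ and $h=J'u_3$. Since $\partial_j=(\partial_j\D^{-1})\D$ and $i\partial_t=\D+L$, every first derivative of $u_i$ is bounded in $\VV^2+L^2L^3$. We pair the first component with the $Z$ norm of the other factor, and the second with its $L^\infty L^6$ norm. With Sobolev embedding this yields
\begin{equation}\label{eq:a}
\|\nabla_{t,x}a\|_{L^2L^2}+\|a\|_{L^2L^6}+\|a\|_{L^\infty L^3}\lesssim1 .
\end{equation}
In particular $ah$ is bounded in $L^\infty L^2\cap L^2L^3$. Let $\partial_\pm=\partial_t\pm\alpha\cdot\nabla$. Then $L=i\partial_+$ and $\partial_-J'=J'\partial_+$. Using also \eqref{eq:L4} and $\EE\subset L^4L^{12/5}\subset|D|^{1/2}L^4L^4$, we get
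\begin{equation}\label{eq:h}
\|\partial_-h\|_{L^2L^3}+\||D|^{1/2}h\|_{L^4L^4}\lesssim1 .
\end{equation}

With the dyadic Littlewood--Paley decomposition in $x$, write $ah=\pi(a,h)+\pi'(a,h)$, where
\[
\pi(a,h)=\sum_\lambda a_{\le\lambda/8}h_\lambda,\qquad\pi'(a,h)=\sum_\lambda a_\lambda h_{\le4\lambda}.
\]
These paraproducts satisfy H\"older's inequality for exponents in $(1,\infty)$. At a fixed time we also have
\begin{align}
\|\D^{-1}\pi(a,h)\|_{L^\infty}&\lesssim\|a\|_{\dot H^1}\|h\|_{\dot H^1},\label{eq:p1}\\
|(\pi(a,h),\psi)_{L^2}|&\lesssim\|a\|_{L^2}\||D|^{1/2}h\|_{L^4}\||D|^{-1/2}\psi\|_{L^4},\label{eq:p2}\\
|(\pi'(a,\partial_jh),\psi)_{L^2}|&\lesssim\|\nabla a\|_{L^2}\||D|^{1/2}h\|_{L^4}\||D|^{-1/2}\psi\|_{L^4}.\label{eq:p3}
\end{align}
Indeed, \eqref{eq:p1} holds because $\lambda^{-1/2}\|a_{\le\lambda/8}\|_{L^\infty}$ and $\lambda^{-1/2}\|h_\lambda\|_{L^\infty}$ are square summable, by Bernstein's inequality. For \eqref{eq:p2}, bound $a_{\le\lambda/8}$ by the maximal function of $a$ and use the square functions of $|D|^{1/2}h$ and $|D|^{-1/2}\psi$. For \eqref{eq:p3}, the sequences $\lambda\|a_\lambda\|_{L^2}$, $\lambda^{-1/2}\|\nabla h_{\le4\lambda}\|_{L^4}$ and $\lambda^{-1/2}\|\psi_{\le16\lambda}\|_{L^4}$ are in $\ell^2$, $\ell^4$ and $\ell^4$ respectively.

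Since $\D=-\frac12L+\frac i2\partial_-$, we can write
\[
\D(ah)=Le+G,\qquad e=-\tfrac12\pi(a,h),\qquad G=\tfrac i2\partial_-\pi(a,h)+\D\pi'(a,h).
\]
By \eqref{eq:a} and \eqref{eq:p1}, $\|e\|_\EE\lesssim1$, and $\|e(t)\|_{L^2}\lesssim\|a(t)\|_{L^3}\|h(t)\|_{L^6}$. We claim that, for every $3$-atom $\psi$ with Schwartz data,
\begin{equation}\label{eq:dual}
\Big|\re\int(G,\psi)_{L^2}\,dt\Big|\lesssim1 .
\end{equation}
We have
\[
\partial_-\pi(a,h)=\pi(\partial_ta,h)-\sum_j\alpha_j\pi(\partial_ja,h)+\pi(a,\partial_-h).
\]
The last term is bounded in $L^1L^2$. The others are handled by \eqref{eq:p2}, together with \eqref{eq:L4}, \eqref{eq:a} and \eqref{eq:h}. Next, $(\D\pi',\psi)=\sum_j(\partial_j\pi',\psi^j)$, where $\psi^j=\partial_j\D^{-1}\psi$ is again a $3$-atom, and
\[
\partial_j\pi'(a,h)=(\partial_ja)h-\pi(\partial_ja,h)+\pi'(a,\partial_jh).
\]
The first term contributes $\iint\partial_ja\;B_{J'}(u_3,\psi^j)$, which is bounded by \eqref{eq:a} and the $Z$ norm of $u_3$. The other two are handled by \eqref{eq:p2} and \eqref{eq:p3}. This proves \eqref{eq:dual}.

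The formulas above show that $G\in L^2L^{3/2}+L^1L^2$, so $w=\Gamma G$ is continuous in $H^{-1}$. By the duality of $\ell^3$ and $\ell^{3/2}$, \eqref{eq:dual} says that $e^{it\D}w(t)$ has bounded $3/2$-variation in $L^2$. It therefore has one-sided limits in $L^2$, and so it is continuous in $L^2$. Thus $\|w\|_{\VV^{3/2}}\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:cov}]
By Proposition \ref{pro:lin} and the last two lemmas, $u\mapsto S_V(f,P(u))$ is a contraction on a small ball of $X$. Its fixed point satisfies $\|u\|_X\lesssim\|f\|_{\dot H^1}$. From \eqref{eq:Hu} we get
\[
\|u(t)\|_{L^6}\lesssim\|\D^{-1}v(t)\|_{L^6}+\|u(t)\|^3_{L^6}.
\]
The last term can be absorbed. So $u(t)\to0$ in $L^6$ and $e(t)\to0$ in $L^2$ as $t\to\pm\infty$, and scattering follows as before.

By Lemma \ref{lem:struct}, $T_\theta P(u)=P(T_\theta u)$. If (V3) holds, \eqref{eq:comm} gives
\[
d_j(u;X)\lesssim d_j(f;\dot H^1)+2^{-\gamma j}\|f\|_{\dot H^1}+\|u\|_X^2\,d_j(u;X).
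\]
Absorbing the last term, we obtain $\|u\|_{X_m}\lesssim\|f\|_{\dot H^1_m}$. Lemma \ref{lem:dini} gives the final assertion.
\end{proof}

\section{Sharpness of the angular regularity}\label{sec:sharp}

To prove Theorem \ref{the:ill} we use plane waves that are large near a light ray, although their norm is small. Along the ray the equation reduces to an ordinary differential equation, whose flow stretches a small perturbation. We write $DP$ for the real differential of $P$.

\begin{lemma}\label{lem:alg}
If $\Pi_\omega DP(z)=0$ for all $\omega\in\Sp$ and $z\in E_\omega$, then $P$ is Lorentz covariant.
\end{lemma}

\begin{proof}
Since $DP(z)z=3P(z)$, we have $\Pi_\omega P(\Pi_\omega z)=0$ for all $\omega$ and $z$. Differentiate this in $\omega$ along a tangent vector $\omega'\ne0$, at a point $z\in E_\omega$. We get
\[
(\alpha\cdot\omega')P(z)+\Pi_\omega DP(z)(\alpha\cdot\omega')z=0 .
\]
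The second term vanishes, so $P=0$ on every $E_\omega$. With $z_\pm=\Pi_{\pm\omega}z$ it follows that
\[
P(z)=DP(z_+)z_-+DP(z_-)z_+ .
\]
The first term lies in $E_{-\omega}$ and the second in $E_\omega$. The substitution $z_\pm\mapsto e^{\pm\tau}z_\pm$ multiplies them by $e^\tau$ and $e^{-\tau}$ respectively. This is \eqref{eq:cov}.
\end{proof}

Given $\nu\in\Sp$ and $z_1\in\C^4$, let $W(t)$ solve $iW'=P(W)$, $W(0)=z_1$. Put
\[
\mathcal G(t,z)=-i\big(P(W(t)+z)-P(W(t))\big),
\]
and let $\Psi_t$ be the flow of $z'=\Pi_\nu\mathcal G(t,z)$ on $E_\nu$, starting at time $0$.

\begin{lemma}\label{lem:ode}
Suppose that $P$ is not covariant, and let $M\ge1\ge\epsilon>0$. Possibly after replacing $P$ by $-P$, there are $\nu\in\Sp$, $t_0\in(0,1]$, $|z_1|\le\epsilon$, and $z_0,\zeta\in E_\nu$ with $|\zeta|=1$, such that:
\begin{itemize}
\item[(i)] $W$ and $\Psi_t$ are defined for $0\le t\le t_0$, the latter on the compact set $\mathcal S=\{\tau z:\ 0\le\tau\le1,\ z\in E_\nu,\ |z-z_0|\le1\}$;
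\item[(ii)] $|D\Psi_{t_0}(z)\zeta|\ge M$ for $z\in E_\nu$, $|z-z_0|\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal X\ne0$ be a homogeneous polynomial vector field of degree $k\ge2$ on $E_\nu$, with flow $\Phi_t$. We claim that $D\Phi_t(z)$ is unbounded on the domain of the flow. Suppose that it is bounded by $C$. The identity $\mathcal X(\Phi_tz)=D\Phi_t(z)\mathcal X(z)$ shows that the flow is complete, and that $|\mathcal X(z)|\le C|\mathcal X(\Phi_tz)|$. Also $|\Phi_tz|\le C|z|$. Homogeneity gives
\begin{equation}\label{eq:hom}
\Phi_t(\tau z)=\tau\,\Phi_{\tau^{k-1}t}(z).
\end{equation}
Differentiating at $\tau=1$, we find $D\Phi_t(z)z=\Phi_tz+(k-1)t\,\mathcal X(\Phi_tz)$. Thus $|t||\mathcal X(z)|\le2C^2|z|$ for all $t$ and $z$, which is absurd.

So there are a time $t\ne0$ and a unit vector $\zeta$ with $|D\Phi_t(z)\zeta|>2M$ for all $z$ in some ball. Replacing $\mathcal X$ by $-\mathcal X$ if necessary, we may assume $t>0$. Dilating by \eqref{eq:hom}, we may assume that $t=t_0\le1$ and that the ball has radius $1$ and some centre $Z_0$. Again by \eqref{eq:hom}, the flow exists up to $t_0$ on the convex hull of this ball and the origin.

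If $\Pi_\nu P\not\equiv0$ on some $E_\nu$, we take $\mathcal X=-i\Pi_\nu P$, $z_1=0$ and $z_0=Z_0$, and we are done. Otherwise, Lemma \ref{lem:alg} provides $\nu$ and $Z_1$ such that $\mathcal X(z)=-i\Pi_\nu DP(z)Z_1$ is a nonzero quadratic field on $E_\nu$. Take $z_1=\eta Z_1$ and $z_0=Z_0/\eta$, with $\eta>0$ small. On $[0,1]$ we have $W=\eta Z_1+O(\eta^3)$. Since $\Pi_\nu P=0$ on $E_\nu$,
\[
\eta\,\Pi_\nu\mathcal G(t,z/\eta)=-i\Pi_\nu\big(DP(z)W/\eta+DP(W)z\big)=\mathcal X(z)+O(\eta^2)
\]
in $C^1$ on compact sets. Hence $\eta\Psi_t(z/\eta)\to\Phi_t(z)$ in $C^1$ on the convex hull above, and (i), (ii) hold for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:ill}]
The map $u\mapsto u(-t,-x)$ changes $(V,P)$ into $(-V(-x),-P)$ and preserves the assumptions. We may therefore ignore the change of sign in Lemma \ref{lem:ode}. Fix $M$ and $\epsilon$, apply that lemma, and write $m_j=m(2^j)$. We shall produce data of norm $O(\epsilon)$ and, at an arbitrarily small time, a norm at least $cM\epsilon$. The constants in these two bounds depend only on $m$. Since $M$ and $\epsilon$ are arbitrary, this will prove the theorem.

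\emph{Step 1: the data.} Consider the cone and the variable
\[
\mathcal C=\{0\le t\le t_0,\ |x|\le2-t\},\qquad y=x\cdot\nu+2-t .
\]
On $\mathcal C$ we have $y\ge0$. The component $x'$ of $x$ orthogonal to $\nu$ ranges over the disc $|x'|^2\le y(4-2t-y)$, whose area is comparable to $y$ when $y\le1$.

Fix $0\le\chi\in C^\infty_c((1,4))$ with integral $1$, and let $\varphi_j(y)=\int_{4^jy}^\infty\chi$ for $j\ge1$. Then $\varphi_j=1$ for $y\le4^{-j}$ and $\varphi_j=0$ for $y\ge4^{1-j}$, and the $\varphi_j'$ have disjoint supports. At $t=0$, on the ball $\mathbb B=\{|x|\le2\}$, we have $\|\varphi_j\|_{L^2}\lesssim4^{-j}$ and $\|\nabla\varphi_j\|_{L^2}\lesssim1$. A generator of rotations maps $\varphi_j$ to $\varphi_j'$ times a linear function of $x'$. Since $|x'|\lesssim2^{-j}$ on the support, this product has $H^1(\mathbb B)$ norm $O(2^j)$. Splitting the sum at $j=i$, we obtain for finitely many $c_j\in\C^4$
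\[
d_i\Big(\sum c_j\varphi_j;\,H^1(\mathbb B)\Big)^2\lesssim\sum_j|c_j|^2\min(1,2^{j-i})^2 .
\]
By \eqref{eq:bj},
\begin{equation}\label{eq:datanorm}
\Big\|\sum c_j\varphi_j\Big\|^2_{H^1(\mathbb B)_m}\lesssim\sum|c_j|^2m_j^2 .
\end{equation}
For integers $1\le j_0<n$ define
\[
g(y)=\frac{z_0}{\varkappa}\sum_{j=j_0}^{n-1}\frac{\varphi_j(y)}{m_j^2}+\frac{\epsilon}{m_n}\varphi_n(y)\zeta,\qquad\varkappa=\sum_{j=j_0}^{n-1}m_j^{-2}.
\]
The profile $g$ takes values in $\mathcal S$ and vanishes for $y\ge\delta:=4^{1-j_0}$. It satisfies $\|g'\|_{L^1}\le|z_0|+1$, and
\begin{equation}\label{eq:g}
g=z_0+\epsilon m_n^{-1}\varphi_n\zeta\qquad\text{for }y\le4^{1-n}.
\end{equation}
By \eqref{eq:datanorm}, the norm of $z_1+g$ in $H^1(\mathbb B)_m$ is $O(\epsilon+|z_0|\varkappa^{-1/2})$. Since $\kappa(m)=\infty$, this is $O(\epsilon)$ once $n$ is large, for any given $j_0$. Seeley's extension operator \cite{Se}, applied in the radial variable, is bounded on $H^1$ and commutes with $T_\theta$. It yields $f\in C^\infty_c$ with
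\[
f=z_1+g\ \text{ on }\mathbb B,\qquad\|m(\Lambda_\omega)f\|_{H^1}\lesssim\epsilon .
\]

\emph{Step 2: the plane wave for $V=0$.} We look for a solution $U=W(t)+U^+(t,y)+U^-(t,y)$ with $U^\pm\in E_{\pm\nu}$, in the region $0\le t\le t_0$, $y\ge-\delta$. The equations are
\[
\partial_tU^+=\Pi_\nu\mathcal G(t,U^++U^-),\qquad(\partial_t-2\partial_y)U^-=\Pi_{-\nu}\mathcal G(t,U^++U^-),
\]
with $U^+(0)=g$ and $U^-(0)=0$. The region is a domain of determinacy, and $U^\pm=0$ for $y\ge\delta$. In this step and the next, $C$ may depend on the objects in Lemma \ref{lem:ode}, but not on $j_0$ or $n$.

A characteristic of $U^-$ spends a time at most $\delta$ in the strip $|y|\le\delta$. So, as long as $|U^-|+|U^+-\Psi_t(g)|\le1$, we have $|U^-|\le C\delta$. Gronwall's lemma then gives $|U^+-\Psi_t(g)|\le C\delta$. For $j_0$ large these bounds close, and $U$ exists and is smooth up to time $t_0$.

Let $q=\sup|U^-_y|$. Differentiating the first equation in $y$ gives $|U^+_y|\le C(|g'(y)|+q)$. Integrating the differentiated second equation along its characteristics gives $q\le C\|g'\|_{L^1}+C\delta q$. Hence $q\le C$. We compare the equation for $U^+_y$ with the linearized equation of $\Psi_t$. The coefficients differ by $O(\delta)$, so
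\[
|U^+_y(t_0,y)-D\Psi_{t_0}(g(y))g'(y)|\le C\delta|g'(y)|+C .
\]
Fix $j_0$ so large that $C\delta\le M/2$. By \eqref{eq:g} and Lemma \ref{lem:ode}(ii),
\begin{equation}\label{eq:lower}
|U_y(t_0,y)|\ge\tfrac12M\epsilon\,m_n^{-1}|\varphi_n'(y)|-C\qquad\text{for }4^{-n}\le y\le4^{1-n}.
\end{equation}

\emph{Step 3: the norm at time $t_0$.} Let $\mathcal O$ be the part of $\mathcal C\cap\{t=t_0\}$ where $4^{-n}\le y\le4^{1-n}$. Its volume is $O(16^{-n})$, and $\|\varphi_n'\|_{L^2(\mathcal O)}\simeq1$. The directions of its points lie in a cap $\mathcal K\subset\Sp$ of radius $O(2^{-n})$ about $-\nu$. In particular $|\partial_rU|\simeq|U_y|$ on $\mathcal O$. Since $m_n\lesssim2^n$, \eqref{eq:lower} gives for large $n$
\begin{equation}\label{eq:lower2}
\|\partial_rU(t_0)\|_{L^2(\mathcal O)}\gtrsim M\epsilon/m_n .
\end{equation}
On the other hand, expand a function $\phi$ on $\Sp$ in spherical harmonics. We have $\|\phi_\ell\|_{L^\infty}\le(2\ell+1)^{1/2}\|\phi_\ell\|_{L^2}$. By \eqref{eq:weight}, with $s_0<1$,
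\[
\|\phi\|_{L^2(\mathcal K)}\lesssim\Big\|\sum_{\ell\ge2^n}\phi_\ell\Big\|_{L^2}+2^{-n}\sum_{\ell<2^n}(2\ell+1)^{1/2}\|\phi_\ell\|_{L^2}\lesssim m_n^{-1}\|m(\Lambda_\omega)\phi\|_{L^2}.
\]
As $\partial_r$ commutes with $\Lambda_\omega$, it follows that
\begin{equation}\label{eq:unc}
\|\partial_rh\|_{L^2(\mathcal O)}\lesssim m_n^{-1}\|h\|_{\dot H^1_m}\qquad\text{for all }h .
\end{equation}
We now fix $n$.

\emph{Step 4: the potential.} For dyadic $\lambda\to0$ let $V_\lambda(x)=\lambda V(\lambda x)\one{\mathbb B}(x)$. By (V1), $\|V_\lambda\|_*\to0$, and (V3) holds uniformly. Let $\widetilde U$ be the product of $U$ with a smooth, compactly supported cutoff that equals $1$ near $\mathcal C$ and is supported in $y>-\delta$. Then $G=L\widetilde U-P(\widetilde U)$ is smooth, compactly supported, and zero on $\mathcal C$.

Take the auxiliary weight $m'(\ell)=\ell^{\gamma/2}$, for which $\kappa(m')<\infty$. Consider the equation
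\begin{equation}\label{eq:ift}
u=S\big(\widetilde U(0),\ \one{[0,t_0]}(P(u)+G)\big),\qquad u\in X_{m'},
\end{equation}
where the bounded operator $S:\dot H^1_{m'}\times N^0_{m'}\to X_{m'}$ is a parameter. By \eqref{eq:trim}, the right hand side is a continuous polynomial in $(S,u)$. For $S=S_0$ there is a solution equal to $\widetilde U$ on $[0,t_0]$. The linearization at this solution is $I-\mathcal T$, where
\[
\mathcal Th=\Gamma\big(\one{[0,t_0]}DP(\widetilde U)h\big).
\]
We have $\|\mathcal Th\|_X\lesssim\sup_{[0,t_0]}\|h\|_{\dot H^1}$, and $\|\mathcal Th(t)\|_{\dot H^1}\lesssim\int_0^t\|h\|_{\dot H^1}\,ds$ on $[0,t_0]$. So $\mathcal T$ has spectral radius $0$ on $X$, and $I-\mathcal T$ is invertible on $X$. Since $\widetilde U$ is smooth, $T_\theta\mathcal T-\mathcal TT_\theta$ has norm $O(|\theta|)$ on $X$. By \eqref{eq:bj}, $I-\mathcal T$ is then invertible on $X_{m'}$ too.

By Corollary \ref{cor:ang} and the implicit function theorem, \eqref{eq:ift} with $S=S_{V_\lambda}$ has a solution $\widetilde u_\lambda\in X_{m'}\subset L^2L^\infty$ for small $\lambda$. Moreover $\widetilde u_\lambda(t_0)\to\widetilde U(t_0)$ in $\dot H^1$. Thus \eqref{eq:lower2} holds for $\widetilde u_\lambda$ when $\lambda$ is small.

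Finally, take the data $f_\lambda=\lambda^{-1/2}f(x/\lambda)$ and the time $t_*=\lambda t_0$. Then $\|m(\Lambda_\omega)f_\lambda\|_{H^1}\lesssim\epsilon$. Let $u\in C\dot H^1\cap L^2L^\infty$ solve \eqref{eq:main} on $[0,t_*]$ with these data. The function $\lambda^{1/2}u(\lambda t,\lambda x)$ solves the same equation as $\widetilde u_\lambda$ in $\mathcal C$, and has the same data on $\mathbb B$. By finite speed of propagation the two agree in $\mathcal C$. The norm of $\dot H^1_m$ is scale invariant, so \eqref{eq:lower2} and \eqref{eq:unc} give $\|u(t_*)\|_{\dot H^1_m}\gtrsim M\epsilon$.
\end{proof}

\begin{remark}\label{rem:blow}
Global existence itself can fail. Take $V=0$ and $P(z)=i|z|^2z$. Let $z_0\in E_\nu$ be a unit vector, and let $g=z_0\sum a_j\varphi_j$ with $a_j\ge0$ and $\sum a_j=1$. Then
\[
U=g(y)\big(1-2t|g(y)|^2\big)^{-1/2}
\]
is an exact solution, and its supremum on the section of the cone at time $t$ is $(1-2t)^{-1/2}$. So no solution with these data on $\mathbb B$ belongs to $C\dot H^1\cap L^2L^\infty$ on $[0,1/2]$. By \eqref{eq:datanorm}, the extended data $f\in C^\infty_c$ can be made arbitrarily small in $\dot H^1_m$ whenever $\kappa(m)=\infty$. The choice $a_1=\dots=a_n=1/n$ gives $\|f\|_{\dot H^1}\simeq n^{-1/2}$ and $\|\Lambda^s_\omega f\|_{\dot H^1}\lesssim2^{sn}$ for $0<s<1$. The quantity in \eqref{eq:log} then stays bounded as $n\to\infty$. Hence the logarithm in Remark \ref{rem:log} cannot be replaced by a function of slower growth.
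\end{remark}

\end{document}
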